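\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}

\begin{document}
\title[Normal hypersurface models]{On normal hypersurface models of Calabi--Yau manifolds}
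\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E05, 14J32, 14J70; Secondary 14E20, 14C25}
\keywords{normal hypersurface, Calabi--Yau manifold, cyclic covering, log canonical threshold, decomposition of the diagonal}

\begin{abstract}
For every $n\ge 40$ we construct a simply connected Calabi--Yau manifold of dimension $n$ which is not birational to any normal hypersurface in $\PP^{n+1}$. The same conclusion is obtained for all sufficiently high powers of a K3 surface of Picard number one.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex projective variety of dimension $n$. A \textit{normal hypersurface model} of $X$ is a normal hypersurface $S\subset\PP^{n+1}$ which is birational to $X$. Normality amounts here to the singular locus having codimension at least two in $S$, so for $n=2$ one asks for a surface in $\PP^3$ with isolated singularities.

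A general projection makes any variety birational to a hypersurface, but this hypersurface is typically singular along a divisor. Whether such singularities can always be avoided is a folk problem, see \cite[Problem 1.6]{AIM}, \cite[Problem 10]{CDFP} and \cite[Question 6.6]{Voisin18}. Chen, Lazarsfeld and Moretti \cite{CLM} recently gave the first examples where they cannot, among them the smooth intersections of seven quadrics in $\PP^9$. Their obstruction rests on the positivity of a canonical divisor, and each of their examples dominates a curve or a surface of general type. They leave open the case of K3 and abelian surfaces; some abelian surfaces with normal models are constructed in \cite{CLM2}.

By a \textit{Calabi--Yau manifold} we mean a simply connected smooth projective variety $X$ with $K_X\sim 0$ and $H^i(X,\OO_X)=0$ for $0<i<\dim X$. In arbitrary dimension, the question about K3 surfaces reads as follows.

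\begin{question}[{cf.~\cite[Remark 2.4]{CLM} for $n=2$}]\label{question}
Does every Calabi--Yau manifold of dimension $n$ have a normal hypersurface model?
\end{question}

We answer the question in the negative for all $n\ge 40$. We do not decide it in lower dimensions; in particular, the case of K3 surfaces remains open.

Our examples are elliptic fibrations of a familiar kind (cf.~\cite{Nakayama}). Let $B$ be a Fano manifold and let $g\in H^0(B,-6K_B)$ be a section with smooth zero divisor. The equation
\begin{equation}\label{weierstrass}
y^2z=x^3+gz^3
\end{equation}
defines a hypersurface in the bundle of lines in $\omega_B^{-2}\oplus\omega_B^{-3}\oplus\OO_B$, which we call the \textit{Weierstrass model} of $(B,g)$. It is a Calabi--Yau manifold of dimension $\dim B+1$.

\begin{corollary}\label{corollary}
\begin{enumerate}
\item Let $n\ge 40$, let $V$ be a very general quartic double solid, and put $B=V^{13}\times\PP^{n-40}$. Then for every $g$ as above, the Weierstrass model of $(B,g)$ is a Calabi--Yau manifold of dimension $n$ with no normal hypersurface model.
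\item Let $V$ be a smooth projective variety with $K_V\sim 0$ and $\Pic V\simeq\ZZ$, for instance a K3 surface of Picard number one. Then $V^k$ has no normal hypersurface model for $k\gg0$.
\end{enumerate}
\end{corollary}

Both statements come from a single inequality. The global log canonical threshold $\alpha(V,L)$ and decompositions of the diagonal are recalled in Section 2.

\begin{theorem}\label{main result}
Let $V_1,\dots,V_k$ be smooth projective varieties with $\Pic V_j\simeq\ZZ$, such that $B=V_1\times\dots\times V_k$ has dimension at least two. For each $j$, let $L_j$ be an ample and base point free divisor on $V_j$, and let $b_j\ge2$ be an integer such that the section ring of $L_j$ has a presentation with relations of degree at most $b_j$. Let $J$ be the set of those $j$ for which $V_j$ has no decomposition of the diagonal. Consider either of the following situations:
\begin{enumerate}
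\item $K_B$ is nef, $X=B$, and $\kappa=1$;
\item $-K_B$ is ample and base point free, $X$ is the Weierstrass model of a pair $(B,g)$, and $\kappa=6/5$.
\end{enumerate}
If $X$ has a normal hypersurface model, then
\begin{equation}\label{main inequality}
\sum_{j\in J}\alpha(V_j,L_j)\,\frac{b_j-1}{b_j^2}<2\kappa .
\end{equation}
\end{theorem}

Let us deduce the corollary. A smooth quartic double solid $V$ is a hypersurface of degree $4$ in $\PP(1,1,1,1,2)$. Its Picard group is generated by $L=\OO_V(1)$, and $-K_V=2L$. One has $\alpha(V,-K_V)=1/2$ by Cheltsov and Shramov \cite{CS}, that is, $\alpha(V,L)=1$. A very general $V$ has no decomposition of the diagonal by Voisin \cite[Thm.~1.1]{Voisin15}. Thirteen such factors, with $b_j=4$, contribute $39/16>12/5$ to the left side of (\ref{main inequality}), and this gives (1). In (2), $V$ carries a nonzero holomorphic form of top degree, so it has no decomposition of the diagonal \cite{BS}. The left side of (\ref{main inequality}) is then a fixed positive multiple of $k$.

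To explain the proof, let $S$ be a normal hypersurface model of degree $d$ and let $C$ be a general plane section of $S$, viewed as a curve mapping to $X$. We estimate the degrees $L_j\cdot C$ in two ways. The vector bundle argument of \cite{CLM} shows that if $L_j\cdot C$ is small compared with $d^2$, then the map $S\dashrightarrow V_j$ extends to $\PP^{n+1}$. When $V_j$ is Fano, differential forms cannot exclude such an extension, but zero-cycles do if $j\in J$. Hence every $j\in J$ contributes a definite multiple of $d^2$.

The main point is the upper bound, for which the canonical class of $X$ is of no help. On a common resolution $Y$ of $X$ and $S$, the hyperplane class has degree only $d$ on $C$. So the linear system defining $X\dashrightarrow S$ spends almost all of its degree at its base locus, while the discrepancies over that locus are limited by $K_Y\cdot C<d^2$. A single inequality of Noether--Fano type would see only the factors in which the system has the largest degree. We therefore construct a chain of auxiliary divisors, discarding one factor at a time in increasing order of degree, so that all the factors contribute. The estimate for one step (Lemma \ref{slice}) is a valuation-by-valuation form of the argument used for thresholds of products by Viehweg \cite[\S5.3]{Viehweg}, Pukhlikov \cite{Pukhlikov} and Cheltsov--Shramov \cite{CS}. A Weierstrass model is not a product, but it becomes birational to one over a cyclic covering of $B$ of degree six, and this accounts for the constant $6/5$.

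\section*{Conventions and notation}
The ground field is $\CC$, and varieties are irreducible. We write $\sim$ for linear equivalence and $\sim_{\QQ}$ for $\QQ$-linear equivalence. The pullback of a divisor under a dominant morphism is often denoted by the same letter. The section ring of a divisor $L$ on $V$ is $R(V,L)=\bigoplus_{e\ge0}H^0(V,eL)$; in a presentation of it, the generators are homogeneous of arbitrary positive degrees. We abbreviate log canonical to lc.

\section{Preliminaries}

\subsection{Divisorial valuations}
Let $W$ be a smooth projective variety. A \textit{divisorial valuation} of $\CC(W)$ is one of the form $v=c\ord_T$, where $c\in\QQ_{>0}$ and $T$ is a prime divisor on a smooth birational model $\nu:W'\to W$. For a $\QQ$-divisor $D$ on $W$ put
\[
v(D)=c\ord_T(\nu^*D),\qquad A_W(v)=c\,(1+\ord_TK_{W'/W}).
\]
The pair $(W,D)$ is lc if $v(D)\le A_W(v)$ for all $v$.

Let $W_1\dashrightarrow W$ be dominant. The restriction to $\CC(W)$ of a divisorial valuation $v$ of $\CC(W_1)$ is divisorial or trivial \cite[Lemma 4.1]{BHJ}. We denote it by $v$ again, and set $v(D)=A_W(v)=0$ when it is trivial. If the map is generically finite, every divisorial valuation of $\CC(W)$ is such a restriction.

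\begin{lemma}\label{hurwitz}
Let $q:W_1\dashrightarrow W$ be a dominant generically finite map of smooth projective varieties, and let $\omega$ be a nonzero rational form of top degree on $W$. For every divisorial valuation $v$ of $\CC(W_1)$,
\[
A_{W_1}(v)+v(\dv q^*\omega)=A_W(v)+v(\dv\omega).
\]
\end{lemma}
\begin{proof}
Write $v=c\ord_{T_1}$. Its restriction is $ce\ord_T$, where $e$ is the ramification index. The two sides are $c(1+\ord_{T_1}q^*\omega)$ and $ce(1+\ord_T\omega)$, which agree by the Hurwitz formula.
\end{proof}

\begin{definition}
Let $L$ be an ample divisor on a smooth projective variety $V$ of positive dimension. The \textit{global log canonical threshold} $\alpha(V,L)$ is the largest number $t$ such that $(V,tD)$ is lc for every effective $\QQ$-divisor $D\sim_{\QQ}L$.
\end{definition}

The multiplicities of such divisors $D$ are bounded, so $\alpha(V,L)>0$. If $\ell L$ is $\QQ$-linearly equivalent to a nonzero effective integral divisor, then clearly
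\begin{equation}\label{alpha bound}
\alpha(V,L)\le\ell .
\end{equation}

\subsection{Maps of small degree on a normal hypersurface}
Let $S\subset\PP^{n+1}$ be a normal hypersurface of degree $d$, with $n\ge2$. A general plane meets $S$ in a smooth curve $C$, which avoids any given closed subset of codimension two in $S$. In particular, a rational map from $S$ to a projective variety is defined along $C$.

For maps from a smooth plane curve, the next statement is in the proof of \cite[Prop.~2.1]{CLM}; see also \cite[Exercise 4.12]{Lazarsfeld}. We run the same argument on $\PP^{n+1}$.

\begin{proposition}\label{extension}
Let $\phi:S\dashrightarrow V$ be a rational map to a smooth projective variety. Let $L$ be an ample and base point free divisor on $V$ such that $R(V,L)$ has a presentation with relations of degree at most $b$, where $b\ge2$. If
\[
m:=\deg(\phi^*L|_C)<\frac{b-1}{b^2}\,d^2,
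\]
then $\phi$ is the restriction of a rational map $\PP^{n+1}\dashrightarrow V$ defined at the generic point of $S$.
\end{proposition}
\begin{proof}
Let $s_0,s_1$ be the pullbacks of two general sections of $L$. There is a smooth open set $S^\circ\subset S$, with complement of codimension at least two, on which $\phi$ is defined and $s_0,s_1$ generate $\mathscr{M}=\phi^*\OO_V(L)$. On $U=\PP^{n+1}\setminus(S\setminus S^\circ)$ we get an exact sequence
\[
0\longrightarrow\mathscr{F}\longrightarrow\OO_U^{\oplus2}\longrightarrow\mathscr{M}\longrightarrow0
\]
with $\mathscr{F}$ locally free of rank two. Extend $\mathscr{F}$ to a reflexive sheaf on $\PP^{n+1}$. A general plane lies in $U$, and on it $c_1(\mathscr{F})=-d$ and $c_2(\mathscr{F})=m$.

As $4m<d^2$, Bogomolov's inequality \cite[Thm.~7.3.1]{HL} shows that $\mathscr{F}$ is not slope semistable. So there is a saturated subsheaf $\OO(-t)\subset\mathscr{F}$ with $0\le t<d/2$. The corresponding section of $\mathscr{F}(t)$ has finitely many zeros on a general plane, whence
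\[
0\le c_2(\mathscr{F}(t))=m-t(d-t).
\]
The function $t(d-t)$ increases on $[0,d/2]$, and its value at $d/b$ exceeds $m$. Therefore $bt<d$.

The inclusion $\OO(-t)\subset\mathscr{F}$ yields forms $P_0,P_1$ of degree $t$, not both zero, with $P_1s_0=P_0s_1$ on $S^\circ$. Then $\theta=P_0/s_0=P_1/s_1$ is a regular section of $\mathscr{M}^{-1}(t)$, and $\theta\neq0$ because $t<d$. Let $z_0,\dots,z_N$ be the generators in the given presentation of $R(V,L)$, of degrees $e_0,\dots,e_N$. Since $S$ is a normal hypersurface, the section $\theta^{e_i}\phi^*z_i$ of $\OO_{S^\circ}(e_it)$ is the restriction of a form $Q_i$ of degree $e_it$ on $\PP^{n+1}$.

If $\Psi$ is one of the defining relations, then $\Psi(Q_0,\dots,Q_N)$ is a form of degree at most $bt<d$ vanishing on $S$, so it is zero. Thus the $Q_i$ define a rational map $\PP^{n+1}\dashrightarrow\Proj R(V,L)=V$. It is defined, and equal to $\phi$, at every point of $S^\circ$ where $\theta\ne0$.
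\end{proof}

\subsection{Decomposition of the diagonal}
Let $V$ be a smooth projective variety and $K=\CC(V)$. The generic point of $V$ determines a $K$-point $\delta_V$ of $V_K=V\times_{\CC}K$.

\begin{definition}
$V$ has a \textit{decomposition of the diagonal} if $\delta_V=p_K$ in the integral Chow group $\CH_0(V_K)$ for some $p\in V(\CC)$.
\end{definition}

\begin{proposition}\label{lower bound}
Let $h:X\to V$ be a morphism of smooth projective varieties which has a section, and suppose that $V$ has no decomposition of the diagonal. Let $L$ and $b$ be as in Proposition $\ref{extension}$. If $S$ is a normal hypersurface model of $X$ of degree $d$ and $\phi:S\dashrightarrow V$ is the induced map, then
\[
\deg(\phi^*L|_C)\ge\frac{b-1}{b^2}\,d^2 .
\]
\end{proposition}
\begin{proof}
Otherwise $\phi$ extends to $\PP^{n+1}$ by Proposition \ref{extension}. Resolve the extension by blowing up smooth centers lying over its indeterminacy locus, to obtain a morphism $\psi:P\to V$. There are a dense open set $X^\circ\subset X$ and a morphism $\iota:X^\circ\to P$ with $h=\psi\circ\iota$ on $X^\circ$.

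The section of $h$ lifts $\delta_V$ to a $K$-point of $X_K$. By Chow's moving lemma \cite{Roberts}, this point is rationally equivalent to a zero-cycle $\zeta$ supported in $X^\circ_K$. The cycle $\iota_*\zeta$ has degree one, and $\CH_0(P_K)\simeq\CH_0(\PP^{n+1}_K)=\ZZ$. So $\iota_*\zeta$ is equivalent to $p_K$ for any $p\in P(\CC)$. Hence
\[
\delta_V=h_*\zeta=\psi_*\iota_*\zeta=\psi(p)_K\quad\text{in }\CH_0(V_K),
\]
contrary to the assumption.
\end{proof}

\section{Construction of auxiliary divisors, properties of Weierstrass models}
We first compare a divisor on a product with its restriction to a slice.

\begin{lemma}\label{slice}
Let $V$ and $W$ be smooth projective varieties with $\dim V>0$. Let $L$ be an ample divisor on $V$ and put $\alpha=\alpha(V,L)$. Let $D\sim_{\QQ}\ell L+M$ be an effective $\QQ$-divisor on $V\times W$, where $\ell>0$ and $M$ is a $\QQ$-divisor on $W$. Choose $p\in V$ with $\{p\}\times W\not\subset\Supp D$, and regard $D_p=D|_{\{p\}\times W}$ as a divisor on $W$. Then every divisorial valuation $v$ of $\CC(V\times W)$ satisfies $A_W(v)\le A_{V\times W}(v)$ and
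\[
v(D)\le v(D_p)+\frac{\ell}{\alpha}\bigl(A_{V\times W}(v)-A_W(v)\bigr).
\]
\end{lemma}
\begin{proof}
By the definition of $\alpha$, the pair $(V\times W,\frac{\alpha}{\ell}D)$ restricts to an lc pair on a general fibre over $W$. A log resolution of the pair restricts to a log resolution on a general fibre, with the same discrepancies. So the pair is lc over a dense open subset of $W$. This proves the lemma when $v$ is trivial on $\CC(W)$.

Otherwise $v|_{\CC(W)}=c\ord_T$ for a prime divisor $T$ on a smooth model $W'\to W$. Write the pullback of $D$ to $V\times W'$ as
\[
a\,(V\times T)+D',
\]
where $D'$ is effective and does not contain $V\times T$. Then $v(D)=ac+v(D')$. Restricting to $\{p\}\times W'$ we see that $v(D_p)\ge ac$.

The restriction of $D'$ to a general fibre over $T$ is effective and $\QQ$-linearly equivalent to $\ell L$. As above, $(V\times T,\frac{\alpha}{\ell}D'|_{V\times T})$ is lc over a smooth dense open subset $T^\circ$ of $T$. By inversion of adjunction \cite{Kawakita}, the pair $(V\times W',\,V\times T+\frac{\alpha}{\ell}D')$ is lc near $V\times T^\circ$. The center of $v$ on $V\times W'$ maps onto $T$, so
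\[
A_{V\times W'}(v)\ge c+\frac{\alpha}{\ell}\,v(D').
\]
Finally $A_{V\times W}(v)=A_{V\times W'}(v)+v(K_{W'/W})$ and $v(K_{W'/W})=A_W(v)-c$. It follows that
\[
A_{V\times W}(v)-A_W(v)\ge\frac{\alpha}{\ell}\,v(D')\ge\frac{\alpha}{\ell}\max\{0,\,v(D)-v(D_p)\}.\qedhere
\]
\end{proof}

For the rest of this section, $B$ is a Fano manifold of dimension at least two, $g\in H^0(B,-6K_B)$ has smooth zero divisor $\Gamma$, and $f:X\to B$ is the Weierstrass model (\ref{weierstrass}). The fibres of $f$ are integral plane cubics, smooth over $B\setminus\Gamma$ and cuspidal over $\Gamma$. Let $\Sigma=\{x=z=0\}$ be the zero section. Setting $z=1$, we view $x$ and $y$ as rational sections of $f^*\omega_B^{-2}$ and $f^*\omega_B^{-3}$, with polar divisors $2\Sigma$ and $3\Sigma$.

Let $\rho:Z\to B$ be the cyclic covering $u^6=g$, where $u\in H^0(Z,\rho^*\omega_B^{-1})$. The variety $Z$ is smooth, and $\Gamma'=\dv u$ satisfies $\rho^*\Gamma=6\Gamma'$ and $K_{Z/B}=5\Gamma'$. Let $E$ be the elliptic curve $\eta^2=\xi^3+1$, with origin $o$ at infinity. The formulas
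\begin{equation}\label{covering}
x=u^2\xi,\qquad y=u^3\eta
\end{equation}
define a dominant rational map $q:E\times Z\dashrightarrow X$ of degree six over $B$.

\begin{proposition}\label{CY}
$X$ is a Calabi--Yau manifold, and $\Pic X$ is generated by $\Sigma$ and $f^*\Pic B$.
\end{proposition}
\begin{proof}
The morphism $f$ is smooth outside $\{x=y=g=0\}$, and $X$ is smooth along this locus because $\Gamma$ is smooth. The form $dx/y$ trivializes $\omega_{X/B}\otimes f^*\omega_B=\omega_X$. We have $f_*\OO_X=\OO_B$, and $R^1f_*\OO_X\simeq\omega_B$ by relative duality. The Leray spectral sequence and Kodaira vanishing on $B$ give $H^i(X,\OO_X)=0$ for $0<i<\dim X$.

Over $B\setminus\Gamma$, the map $f$ is a fibre bundle with a section. Hence $\pi_1(X)$ is generated by loops in $\Sigma$ and loops in a smooth fibre. The first are trivial since Fano manifolds are simply connected. For the second, take the fibre inside a neighborhood which deformation retracts onto a cuspidal fibre, and note that a cuspidal cubic is homeomorphic to a sphere. So $\pi_1(X)=1$.

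Since $f$ is flat with integral fibres, every prime divisor not dominating $B$ is a pullback. It remains to show that the origin is the only rational point of the generic fibre. Any other point $(x,y)$ would give, by (\ref{covering}), a rational map $(\xi,\eta):Z\dashrightarrow E$. This map is constant, because
\[
H^1(Z,\OO_Z)=\bigoplus_{i=0}^5H^1(B,\omega_B^i)=0 .
\]
Now $x=u^2\xi$ and $y=u^3\eta$ are invariant under the Galois group of $\rho$, while $u^2$ and $u^3$ are not. This forces $\xi=\eta=0$, which is not a point of $E$.
\end{proof}

The next proposition plays the role of Lemma \ref{slice} for the morphism $f$.

\begin{proposition}\label{descent}
Let $D\sim\ell\Sigma+f^*M$, with $\ell\ge1$, be an effective divisor on $X$ which does not contain $\Sigma$. Then $H^0(B,M+\ell K_B)\ne0$, and there is an effective $\QQ$-divisor $D_0\sim_{\QQ}M$ on $B$ such that every divisorial valuation $v$ of $\CC(X)$ satisfies $A_B(v)\le\frac65A_X(v)$ and
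\[
v(D)\le v(D_0)+\ell\Bigl(\frac65A_X(v)-A_B(v)\Bigr).
\]
\end{proposition}
\begin{proof}
Write $D=\dv s+\ell\Sigma$, where $s$ is a rational section of $f^*M$ which is regular off $\Sigma$ and has a pole of order exactly $\ell$ along $\Sigma$. For $i=0,2,3,4,\dots$, let $m_i(x,y)$ be $x^{i/2}$ if $i$ is even and $x^{(i-3)/2}y$ if $i$ is odd. Locally over $B$ these monomials form a basis of the coordinate ring of $X\setminus\Sigma$, and $m_i$ has a pole of order $i$ along $\Sigma$. Therefore
\[
s=\sum_{i\le\ell}a_im_i(x,y),\qquad a_i\in H^0(B,M+iK_B),\quad a_\ell\neq0 .
\]
We define
\begin{equation}\label{auxiliary divisor}
D_0=\dv a_\ell+\frac{\ell}{6}\,\Gamma\sim_{\QQ}M .
\end{equation}

By (\ref{covering}) we have $q^*s=\sum a_iu^im_i(\xi,\eta)$. So $D'=\dv(q^*s)+\ell(\{o\}\times Z)$ is an effective divisor on $E\times Z$ of class $\ell o+\rho^*M$. Its restriction to $\{o\}\times Z$ is $\dv(a_\ell u^\ell)=\rho^*D_0$.

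Extend $v$ to a divisorial valuation of $\CC(E\times Z)$, and put $\gamma=v(\Gamma')\ge0$. Trivialize $\omega_B$ and $M$ near the center of $v$ on $B$, so that $x,y,u,s$ become rational functions. Over this neighborhood, $x$ and $\xi$ are morphisms to $\PP^1$ with polar divisors $2\Sigma$ and $2(\{o\}\times Z)$. As $v(x)=v(\xi)+2\gamma$, we get
\[
2v(\Sigma)=\max\{0,-v(x)\}\le\max\{0,-v(\xi)\}=2v(\{o\}\times Z),
\]
and consequently $v(D)\le v(D')$. Since $\alpha(E,o)=1$, Lemma \ref{slice} gives
\begin{equation}\label{first step}
v(D)\le v(D_0)+\ell w,\qquad\text{where } w:=A_{E\times Z}(v)-A_Z(v)\ge0 .
\end{equation}

It remains to compute $w$. If $\tau$ is a local generator of $\omega_B$, the nowhere vanishing form on $X$ is $(dx/y)\wedge\tau$ in the corresponding trivialization. Its pullback by $q$ is $u^{-1}(d\xi/\eta)\wedge\rho^*\tau$, whose divisor is $4(E\times\Gamma')$. Applying Lemma \ref{hurwitz} to $q$ and to $\rho$, we find
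\[
A_{E\times Z}(v)=A_X(v)-4\gamma,\qquad A_Z(v)=A_B(v)-5\gamma .
\]
Thus $w+A_B(v)=A_X(v)+\gamma$. The pair $(B,\Gamma)$ is lc and $w\ge0$, so
\[
6\gamma=v(\Gamma)\le A_B(v)\le A_X(v)+\gamma .
\]
Hence $\gamma\le A_X(v)/5$, and $0\le w\le\frac65A_X(v)-A_B(v)$. Together with (\ref{first step}), this proves both inequalities.
\end{proof}

\section{Proof of Theorem \ref{main result}}

Write $n=\dim X$ and $\alpha_j=\alpha(V_j,L_j)$. As $\Pic V_j\simeq\ZZ$, we have $H^1(V_j,\OO_{V_j})=0$, and so $\Pic B=\bigoplus\Pic V_j$.

\begin{proof}
Let $S$ be a normal hypersurface model of $X$, of degree $d$. Choose a smooth projective variety $Y$ with birational morphisms $\mu:Y\to X$ and $\pi:Y\to S$, and let $H$ be the pullback to $Y$ of a general hyperplane section of $S$. By normality, $\pi$ is an isomorphism over a neighborhood of a general plane section $C$ of $S$. We regard $C$ as a curve on $Y$. Its class is $H^{n-1}$, so it meets every effective divisor nonnegatively, and
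\[
H\cdot C=d,\qquad K_Y\cdot C=d(d-n-2).
\]

Let $G_1,\dots,G_r$ be the $\mu$-exceptional prime divisors. Put $v_i=\ord_{G_i}$ and $c_i=G_i\cdot C\ge0$. We have $K_Y=\mu^*K_X+\sum(A_X(v_i)-1)G_i$, where $K_X$ is nef, and $A_X(v_i)\ge2$ because $X$ is smooth. Therefore
\begin{equation}\label{discrepancy bound}
\sum_ic_iA_X(v_i)\le2\sum_ic_i\bigl(A_X(v_i)-1\bigr)\le2d(d-n-2).
\end{equation}
For an effective $\QQ$-divisor $\Delta$ on $X$, set
\[
\Phi(\Delta)=\mu^*\Delta\cdot C-\sum_ic_iv_i(\Delta).
\]
This is the degree on $C$ of the strict transform of $\Delta$, so $\Phi(\Delta)\ge0$. The divisor $D=\mu_*H$ is big and has strict transform $H$. Thus $\Phi(D)=d$.

\vspace{0.2cm}

Claim A: There is an effective $\QQ$-divisor $D_0\sim_{\QQ}\sum\ell_jL_j$ on $B$ such that the numbers $\lambda_j=\ell_j/\alpha_j$ are positive and, for every $j$,
\begin{equation}\label{initial bound}
\frac{\Phi(D_0)}{\lambda_j}\le d+\sum_ic_i\bigl(\kappa A_X(v_i)-A_B(v_i)\bigr).
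\end{equation}

\begin{proof}[Proof of Claim A]
In situation (1), take $D_0=D$. Being big, it restricts to a nonzero effective integral divisor on a general copy of $V_j$ in $B$. So $\lambda_j\ge1$ by (\ref{alpha bound}), and (\ref{initial bound}) holds, its right side being $d$.

In situation (2), write $D\sim\ell\Sigma+f^*M$ by Proposition \ref{CY}, with $M\sim_{\QQ}\sum\ell_jL_j$. Here $\ell\ge1$ since $D$ is big, and $D$ does not contain $\Sigma$ since $H$ is general. Let $D_0$ be given by Proposition \ref{descent}. Write $-K_{V_j}\sim_{\QQ}r_jL_j$. As $-K_{V_j}$ is ample and base point free, $\alpha_j\le r_j$ by (\ref{alpha bound}). As $M+\ell K_B$ has a nonzero section, $\ell_j\ge\ell r_j$. Hence $\lambda_j\ge\ell\ge1$. Since $\mu^*\Sigma\cdot C\ge0$, Proposition \ref{descent} yields
\[
\Phi(D_0)\le\Phi(D)+\sum_ic_i\bigl(v_i(D)-v_i(D_0)\bigr)\le d+\ell\sum_ic_i\bigl(\kappa A_X(v_i)-A_B(v_i)\bigr).
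\]
The last sum is nonnegative, and (\ref{initial bound}) follows on dividing by $\lambda_j$.
\end{proof}

Claim B: $\sum_{j=1}^k\alpha_j\,(L_j\cdot C)<2\kappa d^2$.

\begin{proof}[Proof of Claim B]
Number the factors so that $\lambda_1\le\dots\le\lambda_k$. Put $B_j=V_{j+1}\times\dots\times V_k$, so that $B_0=B$ and $B_k$ is a point. For $j=1,\dots,k$, let $D_j$ be the restriction of $D_{j-1}$ to a general slice $\{p_j\}\times B_j$ of $B_{j-1}=V_j\times B_j$. It is an effective $\QQ$-divisor on $B_j$, with
\[
D_j\sim_{\QQ}\ell_{j+1}L_{j+1}+\dots+\ell_kL_k .
\]
Pull $D_j$ back to $X$, and set
\[
\Phi_j=\Phi(D_j),\qquad\sigma_j=\sum_ic_iA_{B_j}(v_i)\qquad(0\le j\le k).
\]
Then $\Phi_j\ge0$ and $\Phi_k=\sigma_k=0$. By Lemma \ref{slice},
\[
v_i(D_{j-1})-v_i(D_j)\le\lambda_j\bigl(A_{B_{j-1}}(v_i)-A_{B_j}(v_i)\bigr);
\]
if $v_i$ is trivial on $\CC(B_{j-1})$, both sides are zero. Multiplying by $c_i$ and summing over $i$, we obtain
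\[
\Phi_j-\Phi_{j-1}\le-\ell_j(L_j\cdot C)+\lambda_j(\sigma_{j-1}-\sigma_j),
\]
that is,
\[
\alpha_j(L_j\cdot C)\le\sigma_{j-1}-\sigma_j+\frac{\Phi_{j-1}-\Phi_j}{\lambda_j}.
\]
Now sum over $j$. Because the $\lambda_j$ are nondecreasing,
\[
\sum_{j=1}^k\alpha_j(L_j\cdot C)\le\sigma_0+\frac{\Phi_0}{\lambda_1}-\sum_{j=1}^{k-1}\Bigl(\frac1{\lambda_j}-\frac1{\lambda_{j+1}}\Bigr)\Phi_j\le\sigma_0+\frac{\Phi_0}{\lambda_1}.
\]
By (\ref{initial bound}) and (\ref{discrepancy bound}), the right side is at most
\[
d+\kappa\sum_ic_iA_X(v_i)\le d+2\kappa d(d-n-2)<2\kappa d^2 .\qedhere
\]
\end{proof}

Each projection $X\to V_j$ has a section, since $B\to V_j$ and $X\to B$ do. By Proposition \ref{lower bound},
\[
L_j\cdot C\ge\frac{b_j-1}{b_j^2}\,d^2\qquad\text{for }j\in J,
\]
while $L_j\cdot C\ge0$ for the remaining indices. Substituting in Claim B and dividing by $d^2$ gives (\ref{main inequality}).
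\end{proof}

\begin{remark}
Some irrationality assumption on $B$ is needed in Corollary \ref{corollary}(1). If $B$ is rational, its Weierstrass models are birational to double coverings of $\PP^n$. Let $h(x_0,\dots,x_n)$ be the squarefree form, of even degree $e$, defining the branch divisor of such a covering. In coordinates for which $h(0,x_1,\dots,x_n)$ is still squarefree, the hypersurface $x_0^{e-2}x_{n+1}^2=h$ is a normal model.
\end{remark}

\end{document}
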